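\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{myeq}{\stepcounter{thm}\begin{equation}\tag{\thethm}}{\end{equation}}
\newcommand{\parthead}[2]{\medskip\begin{center}\textbf{#1.\ \ #2}\end{center}\smallskip}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
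\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hc}{H^{c}}
\newcommand{\Hs}{\overline{H}}
\newcommand{\Hw}{H^{\omega}}
\newcommand{\SSh}{\operatorname{SSh}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\limone}{\lim\nolimits^{1}}

\begin{document}

\title[Steenrod--Sitnikov homology and strong shape]
{Steenrod--Sitnikov Homology is not a Strong Shape Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the long-standing question of whether Steenrod--Sitnikov homology is an invariant of strong shape: every compactum has the strong shape of a Borel subset of the Hilbert cube whose compact subsets are all zero-dimensional. For locally compact separable metrizable spaces the question is independent of ZFC. By rectifying a homotopy-commutative cone whose higher homotopy operations all vanish, we show that invariance on this class forces $\limone\bA=0$. With finite or rational coefficients the converse holds as well.
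\end{abstract}

\maketitle

\section*{Introduction}

Steenrod homology has long been the standard homology theory for compact spaces with bad local behavior, since it is exact and satisfies Alexander duality (see \cite{St,Mi,MeS}). Sitnikov extended it to non-compact spaces, along with the duality theorem, by taking the colimit over compact subsets \cite{Si}. The resulting theory $\Hc_\ast$ is known as Steenrod--Sitnikov homology.

The homotopy theory that goes with Steenrod homology is strong shape theory (see \cite{EH}). An ordinary shape morphism into $X$ is a homotopy-commutative cone over a system of polyhedra approximating $X$, while a strong shape morphism is a rectification of such a cone. Strong shape was extended to all topological spaces in the early 1980s (see \cite{CS,LM,Ma}).

It has not been known whether these two extensions are compatible -- that is, whether $\Hc_\ast$ is a strong shape invariant. Melikhov records the question, for metrizable spaces, as having been open for over forty years, and it is one of his motivations for introducing fine shape \cite{MeF}. He also quotes Sklyarenko, who regarded the question, for paracompact spaces, as a test of strong shape theory itself (see \cite[\S 1.4]{MeF}).

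The answer is known to be positive for compact spaces, for ANRs, and for metrizable spaces in which the complement of some compactum is a polyhedron \cite{MeC}. Most other work has compared $\Hc_\ast$ with strong homology $\Hs_\ast$, which is invariant by construction. Marde\v si\'c and Prasolov \cite{MP} found an inverse system $\bA$ of abelian groups such that $\limone\bA\neq0$ under the Continuum Hypothesis, and deduced that the two theories may differ on \emph{local compacta} (locally compact separable metrizable spaces). Prasolov gave non-metrizable examples in ZFC \cite{Pr}. In the other direction, Bannister, Bergfalk and Moore showed that the two theories consistently agree on all local compacta \cite{BBM,Ba}. However, a difference between $\Hc_\ast$ and $\Hs_\ast$ does not prevent $\Hc_\ast$ from being invariant in its own right.

Our aim here is to settle the question. We show in ZFC that the answer is negative, already for the isomorphism types of the groups: for each $n>0$ there is a Borel subset $X$ of the Hilbert cube with the strong shape of $S^n$ and with $\Hc_n(X;\bZ)=0$ (Theorem \ref{tborel}). We then turn to locally compact spaces. Invariance fails in ZFC for finite-dimensional $\sigma$-compact locally compact spaces, and it fails for finite-dimensional local compacta whenever $\limone\bA\neq0$ (Theorem \ref{tlocal}). For finite or rational coefficients this is the only obstruction: invariance on local compacta is \emph{equivalent} to $\limone\bA=0$ (Corollary \ref{cfinal}).

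One step in the proof of Theorem \ref{tlocal} follows Blanc, Johnson and Turner \cite{BJT}. They rectify a homotopy-commutative diagram on a directed category one object at a time, and describe the obstruction at each step, a higher homotopy operation, by means of a matching object. We use this procedure to produce strong shape morphisms, by designing spaces for which every such operation must vanish. Each step of the induction involves only finitely many terms of the system, so nothing keeps the resulting morphism inside a compact set. This is what brings it into conflict with compact supports.

In Section \ref{cclass} we recall the compact case and state the problem. Section \ref{crect}.A sets up the inductive rectification, and Section \ref{crect}.B translates it into strong shape theory. The Borel example appears in Section \ref{cborel}; there the bonding maps are all homotopy equivalences, so no induction is needed. Section \ref{ccoh} contains the combinatorics of coherent families, which we turn into homotopy-commutative cones in Section \ref{clocal}. In Section \ref{csep} we prove the positive result, by separating off the part of strong homology that is visible on countable subdiagrams. Appendix \ref{aback} states the published results we use.

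\section{The classical case}\label{cclass}

All spaces whose shape or homology we consider are paracompact Hausdorff, and a \emph{compactum} is a compact metrizable space. We write $\bN=\{0,1,\dotsc\}$ and $Q=[0,1]^{\bN}$, and $G$ is an abelian group. The strong shape category is denoted by $\SSh$, and $[f]$ is the morphism of $\SSh$ induced by a map $f$ (see \S\ref{assh}).

\begin{topic}{Steenrod homology}
If a compactum $K$ is the limit of a sequence of compact ANRs $K_j$, its Steenrod homology fits into Milnor's exact sequence
\begin{myeq}\label{eqmilnor}
0\to\limone_j H_{n+1}(K_j;G)\to H_n(K;G)\to\lim\nolimits_j H_n(K_j;G)\to0.
\end{myeq}
The right hand term records cycles in the spaces $K_j$ which are compatible up to homology. The left hand term is secondary: it measures the choice of the homologies. Since the indexing category is free, there are no higher coherence conditions. A non-compact space generally needs an uncountable system of polyhedra, and then coherence conditions of all orders appear.
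\end{topic}

\begin{defn}
The \emph{Steenrod--Sitnikov homology} of a space $X$ is
$$
\Hc_n(X;G):=\operatorname{colim}_K H_n(K;G),
$$
where $K$ runs over the compact subsets of $X$. We say that $\Hc_n(-;G)$ is \emph{strong shape invariant} on a class $\cC$ of spaces if its restriction to $\cC$ factors, up to natural isomorphism, through the full subcategory of $\SSh$ on $\cC$.
\end{defn}

\begin{remark}
Invariance has two consequences that we shall test. First, a map which is invertible in $\SSh$ induces an isomorphism on $\Hc_n(-;G)$. Second, each strong shape morphism $\beta$ between spaces in $\cC$ induces a homomorphism $\beta_\ast$, with $f_\ast\beta_\ast=g_\ast$ whenever $f$ and $g$ are maps in $\cC$ with $[f]\beta=[g]$.
\end{remark}

\section{Rectifying cones}\label{crect}

We need to rectify only cones whose vertex is a point. The induction below is the corresponding case of \cite[\S\S 2--3]{BJT}, with an indexing category that may be uncountable. (An earlier obstruction theory, for the dual problem, is in \cite{Wo}.)

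\parthead{\ref{crect}.A}{The inductive procedure}

Let $\Lambda$ be a directed poset which is \emph{cofinite}: each $\lambda$ has finitely many strict predecessors, whose number we call the \emph{degree} of $\lambda$. Let $\bT=(T_\lambda,q_{\lambda\mu})$ be an inverse system of spaces indexed by $\Lambda$.

\begin{defn}
A \emph{homotopy thread} in $\bT$ is a family of points $t_\lambda\in T_\lambda$ such that $q_{\lambda\mu}(t_\mu)$ lies in the path component of $t_\lambda$ whenever $\lambda\leq\mu$. A \emph{rectification} of it consists of a level homotopy equivalence $j:\bT\to\bT'$ and a point $(t'_\lambda)$ of $\lim\bT'$, with each $t'_\lambda$ in the path component of $j_\lambda(t_\lambda)$.
\end{defn}

\begin{topic}{The total operation}\label{stotal}
We first construct $j:\bT\to\bT'$ by induction on degree. Form the \emph{matching space} $M_\lambda:=\lim_{\mu<\lambda}T'_\mu$, and factor the canonical map $T_\lambda\to M_\lambda$ as a homotopy equivalence $j_\lambda:T_\lambda\to T'_\lambda$ followed by a Hurewicz fibration $m_\lambda:T'_\lambda\to M_\lambda$.

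Given a homotopy thread $t$, let $E_\lambda\subseteq T'_\lambda$ be the path component of $j_\lambda(t_\lambda)$. These form a subsystem of $\bT'$. Suppose that strictly compatible points $t'_\mu\in E_\mu$ have been chosen for all $\mu<\lambda$. They define a point of $M_\lambda$, whose class in $\pi_0M_\lambda$ is the value of the \emph{total operation} at $\lambda$. We say that it \emph{vanishes} if it is the class of $m_\lambda j_\lambda(t_\lambda)$. In that case, lifting a path along $m_\lambda$ gives a point $t'_\lambda\in E_\lambda$ which maps to $t'_\mu$ for every $\mu<\lambda$.
\end{topic}

\begin{lemma}\label{lcontr}
If every $E_\mu$ is weakly contractible, then so is $E_\Gamma:=\lim_{\mu\in\Gamma}E_\mu$, for each finite downward closed $\Gamma\subseteq\Lambda$.
\end{lemma}

\begin{proof}
We use induction on the size of $\Gamma$, noting that $E_\emptyset$ is a point. Let $\mu$ be maximal in $\Gamma$, and let $\Gamma'$ be the set of its strict predecessors. Then $E_\Gamma$ is the pullback of $E_{\Gamma\setminus\{\mu\}}\to E_{\Gamma'}\leftarrow E_\mu$. The right hand map is a Serre fibration, since it is obtained by restricting $m_\mu$ to a path component. Its source and target are weakly contractible, so it is an acyclic Serre fibration. Hence so is $E_\Gamma\to E_{\Gamma\setminus\{\mu\}}$.
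\end{proof}

\begin{prop}\label{prect}
A homotopy thread $t$ has a rectification if the path component of each $t_\lambda$ is weakly contractible.
\end{prop}

\begin{proof}
Choose the points $t'_\lambda$ by induction on degree. The two points of $M_\lambda$ compared in \S\ref{stotal} both lie in $\lim_{\mu<\lambda}E_\mu$, which is path connected by Lemma \ref{lcontr}. So the total operation vanishes, whatever the earlier choices were.
\end{proof}

\parthead{\ref{crect}.B}{From rectifications to strong shape morphisms}

We now use resolutions, and the homotopy category $\cH$ of inverse systems, as described in \S\S\ref{ares}--\ref{assh}.

\begin{prop}\label{pmorph}
Let $q=(q_\lambda):Y\to\bT$ be a cone and $Z$ a space, such that $q\times\Id:Y\times Z\to\bT\times Z$ is a resolution. Let $t$ be a homotopy thread in $\bT$ which has a rectification, and define $i_\lambda:Z\to T_\lambda\times Z$ by $i_\lambda(z)=(t_\lambda,z)$. Then there is a strong shape morphism $\beta:Z\to Y\times Z$ with $[q_\lambda\times\Id]\,\beta=[i_\lambda]$ for all $\lambda$.
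\end{prop}

\begin{proof}
The rectification gives a strict cone $Z\to\bT'\times Z$. Composing it with the inverse of $j\times\Id$ yields $\alpha:Z\to\bT\times Z$ in $\cH$. Homotopic maps agree in $\cH$, so $\pr_\lambda\alpha=i_\lambda$, where $\pr_\lambda:\bT\times Z\to T_\lambda\times Z$ is the projection.

By \S\ref{assh}(a) there is a $u:\bT\times Z\to\bP_{Y\times Z}$ with $u\circ(q\times\Id)=p_{Y\times Z}$. The morphisms $[q_\lambda\times\Id]\circ u$ and $p_{T_\lambda\times Z}\circ\pr_\lambda$ agree after composing with $q\times\Id$, so they are equal, again by \S\ref{assh}(a). Define $\beta$ by $\beta p_Z=u\alpha$. Then
$$
[q_\lambda\times\Id]\,\beta\,p_Z=p_{T_\lambda\times Z}\,i_\lambda=[i_\lambda]\,p_Z,
$$
and we may cancel $p_Z$.
\end{proof}

\section{Borel sets with few compact subsets}\label{cborel}

Rectification is automatic when all the bonding maps are homotopy equivalences. We now show that this can happen for the neighborhoods of a set containing no compact cycles of positive dimension. The device of selecting one point from each member of a Cantor set of compacta is classical in dimension theory, where it is associated with Knaster and Mazurkiewicz (cf.\ \cite{RSW}).

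\begin{topic}{The construction}\label{sconstr}
Let $Y$ be a non-empty compactum, and set $M:=Y\times Q$. For $n\in\bN$ let $\tau_n:M\to Q_n:=\prod_{i\geq n}[0,1]$ be the projection. Choose pairwise disjoint Cantor sets $C_n\subseteq[0,1]$, and let
$$
D_n:=\{z\in M:\ \tau_n(z)=(c,c,c,\dotsc)\text{ for some }c\in C_n\}.
$$
The sets $D_n$ are compact and pairwise disjoint, and $z\mapsto c$ is a continuous map $e_n:D_n\to C_n$.

Let $\cK_n$ be the set of compact $F\subseteq M$ with $\tau_n(F)=Q_n$. This is a non-empty compactum in the Hausdorff metric, so there is a continuous surjection $c\mapsto F_c$ from $C_n$ to $\cK_n$. The set
$$
B_n:=\{z\in D_n:\ z\in F_{e_n(z)}\}
$$
is compact, and $e_n:B_n\to C_n$ is onto, by the definition of $\cK_n$.

Fix an embedding of $M$ in a Hilbert cube, and use it to order $M$ lexicographically. Let $X_n$ consist of the least point in each fiber of $e_n:B_n\to C_n$, and put
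$$
X:=\bigcup\nolimits_n X_n\subseteq M.
$$
For given $k$ and $\ell>0$, consider the points of $B_n$ whose fiber contains a point with the same first $k$ coordinates, and with the next coordinate smaller by at least $1/\ell$. These form a compact set, and the union of these sets is $B_n\setminus X_n$. Thus $X_n$ is a $G_\delta$ set, and $X$ is Borel.
\end{topic}

\begin{lemma}\label{lzero}
Every non-empty compact subset $K$ of $X$ is zero-dimensional.
\end{lemma}

\begin{proof}
Since the sets $D_n$ are disjoint, $K\cap X_n=K\cap D_n$ is compact. It is mapped injectively to $C_n$ by $e_n$, so it has dimension at most zero. Now apply the countable closed sum theorem.
\end{proof}

\begin{lemma}\label{lnbhd}
For every open $U\subseteq M$ containing $X$, the projection $U\to Y$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $F:=M\setminus U$. If $\tau_n(F)=Q_n$, then $F=F_c$ for some $c\in C_n$, so $F$ contains the point of $X_n$ lying over $c$. This is impossible, so $Q_n\setminus\tau_n(F)$ is a non-empty open set for every $n$. It therefore contains all sequences with some given finite initial segment.

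Applying this repeatedly, we divide $\bN$ into consecutive finite intervals $J_1,J_2,\dotsc$ and find $w\in Q$ with the following property: if $x\in Q$ agrees with $w$ on some $J_k$, then $(y,x)\in U$ for all $y\in Y$. For $s\in[0,1]$ put $c_k(s):=\min(1,ks)$, and define $h_s(y,x):=(y,x')$ by
$$
x'_i:=(1-c_k(s))\,x_i+c_k(s)\,w_i\qquad(i\in J_k).
$$
This is a homotopy of $M$ with $h_0=\Id$. If $s>0$, then $c_k(s)=1$ for large $k$, so $h_s(M)\subseteq U$. Thus $h_1$ is a homotopy inverse for $U\hookrightarrow M$. Finally, $M\to Y$ is a homotopy equivalence.
\end{proof}

\begin{thm}\label{tborel}
For every non-empty compactum $Y$ there are a Borel subset $X$ of the Hilbert cube and a map $\pi:X\to Y$, such that $\pi$ is a strong shape equivalence and $\Hc_n(X;G)=0$ for all $n>0$ and all $G$.

Moreover, for no $n\geq0$ and $G\neq0$ is $\Hc_n(-;G)$ strong shape invariant on separable metrizable spaces.
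\end{thm}

\begin{proof}
Take $X$ as in \S\ref{sconstr}, with $\pi$ the projection, and let $\bU$ be the system of open neighborhoods of $X$ in $M$. The inclusions form a resolution $X\to\bU$. Indeed, (R1) holds because the star of $X$ in an open cover of a neighborhood is again a neighborhood, and (R2) holds because open subsets of $X$ extend to open subsets of $M$.

By Lemma \ref{lnbhd}, $\bU\to Y$ is invertible in $\cH$. So \S\ref{assh}(a) shows that $\pi^\ast:\cH(Y,\bP_W)\to\cH(X,\bP_W)$ is bijective for every space $W$. This is the map $\SSh(Y,W)\to\SSh(X,W)$, so $[\pi]$ is invertible.

A zero-dimensional compactum is a limit of finite sets, so it has no Steenrod homology in positive degrees, by \eqref{eqmilnor}. Hence $\Hc_n(X;G)=0$ for $n>0$, by Lemma \ref{lzero}.

For the last statement take $Y=S^n$ if $n>0$. If $n=0$, let $Y$ be a point, and choose $x\neq x'$ in $X$ and $0\neq g\in G$. Any compact subset of $X$ containing $x$ and $x'$ has a map to $\{0,1\}$ separating them. So $gx-gx'$ is a non-zero element of the kernel of $\pi_\ast$.
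\end{proof}

\begin{remark}
For $Y=S^n$ the spaces $X$ and $Y$ have the same strong shape but different fine shapes, since $\Hc_\ast$ is a fine shape invariant \cite{MeF}.
\end{remark}

\section{Coherent families}\label{ccoh}

For locally compact spaces the question is governed by the following combinatorial notion, which comes from \cite{MP}. We say that something holds for \emph{almost all} members of a set if it fails for only finitely many.

\begin{defn}\label{dcoh}
For an infinite set $S$, let $\cI(S)$ be the collection of subsets of $\bN\times S$ which meet each \emph{column} $\{i\}\times S$ in a finite set. A \emph{coherent family over $S$} consists of functions $\varphi_a:a\to\{0,1\}$, for $a\in\cI(S)$, such that any two $\varphi_a$ and $\varphi_b$ agree at almost all points of $a\cap b$. It is \emph{trivial} if there is a function $\varphi:\bN\times S\to\{0,1\}$ which agrees with each $\varphi_a$ at almost all points of $a$.

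We denote by (T) the statement that every coherent family over $\bN$ is trivial, and by $\cN$ the set of non-decreasing functions $\bN\to\bN$, ordered pointwise.
\end{defn}

\begin{lemma}\label{ltowers}
Assume \textup{(T)}. For each $i\in\bN$ let $(L_{i,j})_{j\in\bN}$ be an inverse sequence of countable groups, with limit $L_i$. Suppose given $y^f\in\prod_iL_{i,f(i)}$ for each $f\in\cN$, such that for all $f$ and $g$ the elements $y^f_i$ and $y^g_i$ have the same image in $L_{i,\min(f(i),g(i))}$ for almost all $i$. Then there is a $y\in\prod_iL_i$ such that, for each $f$, the element $y_i$ maps to $y^f_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Identify the $i$-th column of $\bN\times\bN$ with the set of triples $(i,j,h)$ for $j\in\bN$ and $h\in L_{i,j}$. For $j\leq f(i)$, let $\chi_f(i,j,h)$ be $1$ if $y^f_i$ maps to $h$, and $0$ otherwise. Any two functions $\chi_f$ and $\chi_g$ agree, where both are defined, on almost all columns. Each $a\in\cI(\bN)$ lies in the domain of some $\chi_f$, and we let $\varphi_a$ be the restriction of one such. This is a coherent family, so some $\varphi$ trivializes it.

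We claim that each $\chi_f$ agrees with $\varphi$, where it is defined, on almost all columns. Otherwise, pick one point of disagreement in each of infinitely many columns. These points form a set $a\in\cI(\bN)$ on which $\varphi$ differs infinitely often from $\varphi_a$.

It follows that for almost all $i$, the restriction of $\varphi$ to the $i$-th column is the characteristic function of a compatible sequence $(h_j)_j$ -- that is, of an element $y_i\in L_i$. Indeed, if this fails for $i$, the failure is visible among finitely many values of $j$. We can choose $f\in\cN$ so that it is always visible for $j\leq f(i)$, and then apply the claim. Put $y_i:=0$ for the exceptional $i$. The claim now shows that $y$ is as required.
\end{proof}

\begin{cor}\label{cT}
\textup{(T)} holds if and only if $\limone\bA=0$.
\end{cor}

\begin{proof}
By \S\ref{aset}, $\limone\bA=0$ is the analogue of (T) for $\bZ$-valued functions. This implies (T): replace any values of a trivializing function outside $\{0,1\}$ by $0$. The converse is Lemma \ref{ltowers} with $L_{i,j}=\bZ^{j+1}$.
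\end{proof}

For uncountable columns there is no dependence on additional axioms. The next lemma is a standard use of coherent injections (cf.\ \cite{BL}); we include the proof for completeness.

\begin{lemma}\label{lomega}
There is a non-trivial coherent family over $\omega_1$.
\end{lemma}

\begin{proof}
Take injections $e_\gamma:\gamma\to\bN$ as in \S\ref{aset}, and let $\chi_\gamma:\bN\times\gamma\to\{0,1\}$ be the characteristic function of $\{(e_\gamma(\xi),\xi):\xi<\gamma\}$. Any two of these differ at only finitely many points of their common domain. Each $a\in\cI(\omega_1)$ is countable, so we may define $\varphi_a$ as the restriction of some $\chi_\gamma$.

Suppose that $\varphi$ trivializes this family. As in the proof of Lemma \ref{ltowers}, $\varphi$ agrees with each $\chi_\gamma$ on almost all columns. So there are $m\in\bN$ and an uncountable $\Gamma\subseteq\omega_1$ such that $\varphi(i,\xi)=\chi_\gamma(i,\xi)$ whenever $i\geq m$ and $\xi<\gamma\in\Gamma$. Since each $e_\gamma$ is injective and $\Gamma$ is unbounded, $\varphi$ takes the value $1$ at most once in each column $i\geq m$. All these points lie in $\bN\times\delta$ for some $\delta<\omega_1$. If $\gamma\in\Gamma$ and $\gamma\geq\delta+\omega$, then $e_\gamma$ maps the infinite set $\gamma\setminus\delta$ into $\{0,\dotsc,m-1\}$, a contradiction.
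\end{proof}

\section{Locally compact spaces}\label{clocal}

We now describe a space for which coherent families give homotopy threads in a resolution.

\begin{topic}{Telescopes of Cantor cubes}\label{stel}
Given any $a\subseteq\bN\times S$, let $a_m:=\{(i,s)\in a:i\geq m\}$, and let $T(a)$ be the mapping telescope of the restriction maps
$$
\{0,1\}^{a_0}\to\{0,1\}^{a_1}\to\{0,1\}^{a_2}\to\dotsb.
$$
Thus $T(a)$ is obtained from $\coprod_m\{0,1\}^{a_m}\times[m,m+1]$ by identifying $(x,m+1)$ with $(x|a_{m+1},m+1)$. The height function $T(a)\to[0,\infty)$ is proper, and $T(a)$ is a one-dimensional, locally compact, $\sigma$-compact Hausdorff space. It is a local compactum if $a$ is countable.

The part $T(a)^{\leq m}$ of height at most $m$ deformation retracts onto $\{0,1\}^{a_m}$. So each $k\in a_m$ defines a coordinate function $x_k:T(a)^{\leq m}\to\{0,1\}$. For $a\subseteq b$, restriction gives a proper surjection $T(b)\to T(a)$. The functions $x_k$ are compatible with these surjections, and with decreasing $m$.

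Put $Y_S:=T(\bN\times S)$, with projections $q_a:Y_S\to T(a)$. The finite subsets $\lambda$ of $\cI(S)$ form a cofinite directed poset. Let $\bT$ be the system on this poset with $T_\lambda:=T(\bigcup\lambda)$. Its terms are precisely the spaces $T(a)$ for $a\in\cI(S)$.
\end{topic}

\begin{lemma}\label{lres}
For any compact Hausdorff space $Z$, the cone $Y_S\times Z\to\bT\times Z$ is a resolution.
\end{lemma}

\begin{proof}
The projections are onto, so (R1) holds. Let $\cU$ be an open cover of $Y_S\times Z$, and write $b:=\bN\times S$. By compactness of $\{0,1\}^{b_m}\times[m,m+1]\times Z$, there is a finite $J_m\subseteq b_m$ such that each set
$$
\{x:\ x|J_m=c\}\times\{r\}\times\{z\}
$$
maps into a member of $\cU$. The $i$-th column meets $J_m$ only if $m\leq i$, so $a:=\bigcup_mJ_m$ lies in $\cI(S)$.

Since $J_m\subseteq a_m$, every fiber of the closed map $q:=q_a\times\Id$ lies in a member of $\cU$. Hence the sets $\{v:q^{-1}(v)\subseteq U\}$, for $U\in\cU$, form an open cover of $T(a)\times Z$ whose preimage refines $\cU$. This proves (R2).
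\end{proof}

\begin{lemma}\label{lthread}
For any coherent family $(\varphi_a)$ over $S$, the points $t_a:=(\varphi_a,0)\in T(a)$ form a homotopy thread in $\bT$ which has a rectification.
\end{lemma}

\begin{proof}
If $a\subseteq b$, then $\varphi_a$ and $\varphi_b$ agree on $a_m$ for some $m$. So $t_a$ and the image of $t_b$ are joined by a path in $T(a)^{\leq m}$.

Any map $S^\ell\to T(a)$ with $\ell\geq1$ lands in some $T(a)^{\leq m}$, so it is homotopic to a map into $\{0,1\}^{a_m}$, which must be constant. Thus all path components of $T(a)$ are weakly contractible, and Proposition \ref{prect} applies.
\end{proof}

\begin{prop}\label{pforce}
Let $n\geq0$ and $G\neq0$, and let $Z$ be $S^n$ if $n>0$ and a point if $n=0$. Suppose that $\Hc_n(-;G)$ is strong shape invariant on a class containing $Z$, $Y_S\times Z$, and $T(a)\times Z$ for all $a\in\cI(S)$. Then every coherent family over $S$ is trivial.
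\end{prop}

\begin{proof}
Given a coherent family $(\varphi_a)$, Lemmas \ref{lres} and \ref{lthread} and Proposition \ref{pmorph} provide a strong shape morphism $\beta:Z\to Y_S\times Z$ with $[q_a\times\Id]\,\beta=[i_a]$ for all $a\in\cI(S)$, where $i_a(z)=(t_a,z)$.

Choose $0\neq g\in G=H_n(Z;G)$. The class $\beta_\ast g$ is represented by some $y\in H_n(Y_S^{\leq m}\times Z;G)$. For $\varepsilon\in\{0,1\}$, let $g_\varepsilon\in H_n(\{0,1\}\times Z;G)$ be the copy of $g$ on $\{\varepsilon\}\times Z$, so that $g_0\neq g_1$. For $k=(i,s)\in\bN\times S$, set $\varphi(k):=1$ if $i\geq m$ and $(x_k\times\Id)_\ast y=g_1$, and $\varphi(k):=0$ otherwise.

Now fix $a\in\cI(S)$. By invariance, $(q_a\times\Id)_\ast\beta_\ast g=(i_a)_\ast g$. So for some $m'\geq m$, the equality $(q_a\times\Id)_\ast y=(i_a)_\ast g$ holds in $H_n(T(a)^{\leq m'}\times Z;G)$. For $k\in a_{m'}$ we may apply $x_k\times\Id$ to both sides, obtaining
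$$
(x_k\times\Id)_\ast y=g_{\varphi_a(k)}.
$$
Thus $\varphi=\varphi_a$ on $a_{m'}$. Since $a\setminus a_{m'}$ is finite, $\varphi$ trivializes the family.
\end{proof}

Taking $S=\omega_1$ and $S=\bN$, and using Lemma \ref{lomega} and Corollary \ref{cT} respectively, we deduce:

\begin{thm}\label{tlocal}
Let $n\geq0$ and $G\neq0$.
\begin{enumerate}
\item[(a)] $\Hc_n(-;G)$ is not strong shape invariant on locally compact, $\sigma$-compact Hausdorff spaces of dimension at most $n+1$.
\item[(b)] If $\limone\bA\neq0$, it is not strong shape invariant on local compacta of dimension at most $n+1$.
\end{enumerate}
\end{thm}

\section{Separating the countable part}\label{csep}

To prove a converse to Theorem \ref{tlocal}(b), we must construct a functor on $\SSh$ from the hypothesis (T) alone. Strong homology will not serve, because it also involves the higher derived limits of $\bA$, and these need not vanish along with the first (see \cite{Be}). We therefore pass to a quotient.

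\begin{defn}
A class $z\in\Hs_n(\bX;G)$ is \emph{countably null} if $u_\ast z=0$ for every morphism $u$ in $\cH$ from $\bX$ to a system with a countable index set. Such classes form a subfunctor of $\Hs_n(-;G)$, and we denote the quotient by $\Hw_n(-;G)$.

Setting $\Hw_n(X;G):=\Hw_n(\bP_X;G)$ gives a functor on $\SSh$. The inclusions of compact subsets induce a homomorphism
$$
\theta:\Hc_n(X;G)\to\Hw_n(X;G),
$$
natural with respect to continuous maps.
\end{defn}

\begin{remark}\label{rnull}
By \S\ref{assh}(b), a class is countably null if and only if its restriction to $\bX|D$ vanishes for every countable directed subset $D$ of the index set.
\end{remark}

\begin{topic}{A resolution for local compacta}\label{sreslc}
Let $X$ be a local compactum, embedded in $Q$, and write it as a union of compacta $K_i$, each in the interior (relative to $X$) of the next. Consider the telescope
$$
X':=\bigcup\nolimits_iK_i\times[i,i+1]\subseteq Q\times[0,\infty).
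$$
The fiber of $X'\to X$ over $x$ is the ray starting at $\min\{i:x\in K_i\}$. This minimum is locally bounded, so the projection has a section, and linear homotopies in the fibers show that it is a homotopy equivalence.

Subdivide $[0,1]^j$ into closed cubes of side $2^{-j}$, and let $K_{i,j}$ be the union of those preimages of cubes in $Q$ which meet $K_i$. This is a compact ANR with the homotopy type of a finite complex. We have $K_{i,j+1}\subseteq K_{i,j}\subseteq K_{i+1,j}$ and $\bigcap_jK_{i,j}=K_i$. For $f\in\cN$, put
$$
X_f:=\bigcup\nolimits_i\big(K_{i,f(i)}\times\{i\}\ \cup\ K_{i,f(i+1)}\times[i,i+1]\big).
$$
Every neighborhood of $X'$ in $Q\times[0,\infty)$ contains some $X_f$. As in the proof of Theorem \ref{tborel}, it follows that $X'\to\bX:=(X_f)_{f\in\cN}$ is a resolution.

Note that $X_f$ is the homotopy coequalizer of the two maps
$$
d_0,d_1:\ R_f:=\coprod\nolimits_iK_{i,f(i+1)}\longrightarrow V_f:=\coprod\nolimits_iK_{i,f(i)}
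$$
which include the $i$-th summand in the $i$-th and $(i+1)$-st summands, respectively. In particular, $X_f$ has the homotopy type of a CW complex, so $\bX$ computes the strong homology of $X$.
\end{topic}

\begin{topic}{Closed countable sets}\label{sclosed}
Assume that $G$ is finite or $G=\bQ$, and omit it from the notation. Each sequence $(H_n(K_{i,j}))_j$ consists of finite groups or finite-dimensional vector spaces, so it is Mittag-Leffler. By \eqref{eqmilnor} its limit is $L_i:=H_n(K_i)$. The image $L_{i,j}$ of $L_i$ in $H_n(K_{i,j})$ is countable, and is also the image of $H_n(K_{i,j'})$ for all large $j'$.

For each $f\in\cN$ we can thus choose $f^+\in\cN$, with $f^+(i)>f(i+1)$ for all $i$, such that $H_\ast(K_{i,f^+(i)})$ and $H_\ast(K_i)$ have the same image in $H_\ast(K_{i,f(i)})$. (For each $i$, only finitely many degrees are involved.) Call $D\subseteq\cN$ \emph{closed} if it is non-empty, countable, and closed under binary maxima and under $f\mapsto f^+$. Every countable subset of $\cN$ lies in a closed one. For closed $D$, set
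$$
W^D:=\Big\{x\in\prod\nolimits_iL_i:\ \text{for each }f\in D,\ x_i\mapsto0\in L_{i,f(i)}\text{ for almost all }i\Big\}.
$$
Given $x\in\prod_iL_i$, there is an $f$ such that each non-zero $x_i$ has non-zero image in $L_{i,f(i)}$. Therefore
\begin{myeq}\label{eqinter}
\bigcap\nolimits_DW^D=W:=\bigoplus\nolimits_iL_i.
\end{myeq}
Finally, the maps $L_i\to L_{i+1}$ define a shift $s$ on $\prod_iL_i$, with $(sx)_0=0$. Solving recursively, we see that $1-s$ is an automorphism of $\prod_iL_i$. We also have $\Hc_n(X)=\operatorname{colim}L_i=W/(1-s)W$.
\end{topic}

\begin{lemma}\label{lcompute}
For closed $D$ we have $sW^D\subseteq W^D$ and
$$
\Hs_n(\bX|D)\cong W^D/(1-s)W^D.
$$
The restriction map for $D\subseteq D'$, and the map from $\Hc_n(X)$, are induced by the inclusions $W^{D'}\subseteq W^D$ and $W\subseteq W^D$.
\end{lemma}

\begin{proof}
By the choice of $f^+$, the system $(H_n(V_f))_{f\in D}$ is pro-isomorphic to $(\bigoplus_iL_{i,f(i)})_{f\in D}$, whose bonding maps are onto. For each $i$ the numbers $f(i)$, $f\in D$, are unbounded, so the limit of this system is $W^D$. The same holds in every degree, so \S\ref{ahom} gives $\Hs_n(\bV|D)=W^D$.

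Since $V_{f^+}\subseteq R_f\subseteq V_f$, the map $d_0:\bR|D\to\bV|D$ is a pro-isomorphism. If we use it to identify $\Hs_n(\bR|D)$ with $W^D$, then $d_1$ induces $s$.

The singular chain complex of $X_f$ is naturally quasi-isomorphic to the cone of $d_0-d_1$. Taking homotopy limits over $D$ yields an exact sequence
$$
\Hs_n(\bR|D)\xrightarrow{1-s}\Hs_n(\bV|D)\to\Hs_n(\bX|D)\to\Hs_{n-1}(\bR|D)\xrightarrow{1-s}\Hs_{n-1}(\bV|D).
$$
The last map is injective, so we obtain the stated isomorphism. The sequence is natural in $D$. Moreover, $K_i\times\{i\}\hookrightarrow X'$ is induced by the inclusion of the $i$-th summand of $\bV$ in $\bX$, which identifies the map from $\Hc_n(X)$.
\end{proof}

\begin{thm}\label{tpos}
Let $G$ be finite or $\bQ$, and let $X$ be a local compactum. Then $\theta:\Hc_n(X;G)\to\Hw_n(X;G)$ is injective. If $\limone\bA=0$, it is an isomorphism.
\end{thm}

\begin{proof}
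Suppose that $x\in W$ represents an element of the kernel. By Remark \ref{rnull} and Lemma \ref{lcompute}, $(1-s)^{-1}x\in W^D$ for all closed $D$. By \eqref{eqinter}, $x\in(1-s)W$.

Now assume $\limone\bA=0$, and let $z\in\Hs_n(\bX)$. For each closed $D$, choose $x^D\in W^D$ representing the restriction of $z$, and put $y^D:=(1-s)^{-1}x^D\in\prod_iL_i$. By Lemma \ref{lcompute},
\begin{myeq}\label{eqcompat}
y^{D'}-y^D\in W^D\qquad\text{whenever }D\subseteq D'.
\end{myeq}
For each $f\in\cN$ choose a closed set $D$ containing $f$, and let $y^f$ be the image of $y^D$ in $\prod_iL_{i,f(i)}$. Any two closed sets lie in a third. So \eqref{eqcompat} shows that another choice of $D$ changes only finitely many coordinates of $y^f$, and that the elements $y^f$ satisfy the hypothesis of Lemma \ref{ltowers}.

By Corollary \ref{cT} that Lemma applies, and gives $y\in\prod_iL_i$ with $y-y^D\in W^D$ for every closed $D$. Then
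$$
x:=(1-s)y=x^D+(1-s)(y-y^D)
$$
lies in every $W^D$, and hence in $W$. The same formula shows that $z$ and the image of $x$ in $\Hs_n(\bX)$ agree on each $\bX|D$. Their difference is thus countably null, by Remark \ref{rnull}.
\end{proof}

Combining Theorems \ref{tlocal}(b) and \ref{tpos} with the consistency results of \S\ref{aset} yields:

\begin{cor}\label{cfinal}
Let $n\geq0$.
\begin{enumerate}
\item[(a)] If $G$ is $\bQ$ or a non-zero finite group, then $\Hc_n(-;G)$ is strong shape invariant on local compacta if and only if $\limone\bA=0$. In particular, this fails under the Continuum Hypothesis and holds under the Proper Forcing Axiom.
\item[(b)] For these groups, and also for $G=\bZ$, the strong shape invariance of $\Hc_n(-;G)$ on local compacta is independent of ZFC.
\end{enumerate}
\end{cor}

\begin{remark}
For $G=\bZ$, the consistency of invariance is due to \cite{BBM,Ba}; what is new here is the consistency of its failure. We do not know whether $\limone\bA=0$ suffices for integral coefficients. Nor do we know whether ZFC alone provides a counterexample among Polish spaces.
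\end{remark}

\appendix
\section{Background Material}\label{aback}

Our reference for strong shape is \cite{Ma}. Every inverse system is pro-isomorphic to one with the same terms and a cofinite index set, and we reindex in this way when that reference requires it.

\begin{topic}{Resolutions}\label{ares}
Let $p=(p_\lambda):X\to\bX$ be a cone over an inverse system, with all spaces paracompact Hausdorff. By \cite[\S 6]{Ma}, it is a resolution if and only if:
\begin{enumerate}
\item[(R1)] For each $\lambda$ and each open cover $\cV$ of $X_\lambda$, the star of $p_\lambda(X)$ in $\cV$ contains the image of $X_\mu$ for some $\mu\geq\lambda$.
\item[(R2)] Each open cover of $X$ is refined by the preimage of an open cover of some $X_\lambda$.
\end{enumerate}
Every space has a resolution $p_X:X\to\bP_X$ by polyhedra.
\end{topic}

\begin{topic}{Strong shape}\label{assh}
Let $\cH$ be the localization of the category of pro-spaces at the level homotopy equivalences. Equivalently, its morphisms are homotopy classes of coherent maps \cite[\S 4]{Ma}. We use two facts:
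\begin{enumerate}
\item[(a)] If $p:X\to\bX$ is any resolution, and $\bP$ is a system of spaces of CW homotopy type, then $p^\ast:\cH(\bX,\bP)\to\cH(X,\bP)$ is a bijection \cite[\S\S 7--8]{Ma}.
\item[(b)] A morphism in $\cH$ from $\bX$ to a countably indexed system factors through $\bX|D$ for some countable directed $D$. (The target is pro-isomorphic to a sequence, and a coherent map to a sequence involves only countably many terms of $\bX$.)
\end{enumerate}
One sets $\SSh(X,Y):=\cH(\bP_X,\bP_Y)\cong\cH(X,\bP_Y)$, and $[f]$ is determined by $[f]\,p_X=p_Yf$. By (a), any resolution by spaces of CW homotopy type may be used in place of $\bP_X$.
\end{topic}

\begin{topic}{Strong homology}\label{ahom}
The strong homology $\Hs_\ast(\bX;G)$ of an inverse system is the homology of the homotopy limit of the singular chain complexes $C_\ast(X_\lambda;G)$. It is a functor on $\cH$, and for a countable index set it sits in a natural exact sequence of the form \eqref{eqmilnor}. For a compact Hausdorff space $K$, the group $\Hs_n(\bP_K;G)$ is the Steenrod homology $H_n(K;G)$. See \cite[\S\S 17--21]{Ma}.
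\end{topic}

\begin{topic}{Set theory}\label{aset}
The system $\bA$ has terms $A_f=\bigoplus_i\bigoplus_{j\leq f(i)}\bZ$ for $f:\bN\to\bN$, with the projections as bonding maps. By \cite{MP}, $\limone\bA=0$ if and only if every $\bZ$-valued coherent family over $\bN$ is trivial, and this fails under the Continuum Hypothesis. It holds under the Proper Forcing Axiom \cite{DSV}, and in a suitable Cohen extension \cite{Ka}.

It is consistent that $\Hc_\ast(X;\bZ)\to\Hs_\ast(\bP_X;\bZ)$ is an isomorphism for every local compactum $X$. This was proved relative to a weakly compact cardinal in \cite{BBM}, and relative to ZFC in \cite{Ba}.

In ZFC there are injections $e_\gamma:\gamma\to\bN$, for $\gamma<\omega_1$, any two of which agree at almost all points of their common domain (see the construction of an Aronszajn tree in \cite[Ch.\ II, \S 5]{Ku}).
\end{topic}

\end{document}
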